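\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Configuration types in all dimensions and Gale duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two sets of $r$ points spanning $\pr^n$ are regarded as equivalent if, for
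every choice of multiplicities, their fat point ideals have the same Hilbert
function, or the same graded Betti numbers. For $n\ge2$ we show that, in
either sense, there are finitely many classes exactly when $r\le n+3$, or
$n=2$ and $r\le8$, or $(n,r)$ is $(3,7)$ or $(4,8)$. The main step is that in
these cases the blow up of $\pr^n$ has a finitely generated Cox ring however
special the points are. This removes the hypothesis of generality from the
theorem of Mukai and Castravet--Tevelev on Hilbert's fourteenth problem for
Nagata's actions. For $r\le n+3$ the Hilbert function classes are the
matroids. For seven points of $\pr^3$ or eight points of $\pr^4$ whose Gale
transform blows up to a surface with nef anticanonical divisor, they are the
configuration types of that surface, and we give a numerical procedure that
computes every Hilbert function from the type.
\end{abstract}

\maketitle

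\section{Introduction}\label{intro}

\subsection*{Fat points in special position}
We work over $\CC$. By a \emph{configuration} we mean an ordered set
$p=(p_1,\dots,p_r)$ of distinct points that span $\pr^n$, where $n\ge2$.
For $m\in\ZZ^r$ let
$$I(m)=\bigcap_{m_i>0}I(p_i)^{m_i}\ \subseteq\ R=\CC[z_0,\dots,z_n].$$
Two configurations are \emph{Hilbert equivalent} if their ideals $I(m)$ have
the same Hilbert function for every $m$. They are \emph{Betti equivalent} if
these ideals have the same graded Betti numbers for every $m$.

Hilbert equivalent configurations have the same matroid, but the converse
fails: six points of a smooth conic have the matroid of six general points.
For at most eight points of the plane the missing information is the
\emph{configuration type}, the set of classes of curves of negative
self-intersection on the blow up. In higher dimensions base loci can have
many different dimensions, and it is less clear what a type should be.

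\subsection*{Gale transforms}
Represent the $p_i$ by vectors, and let $G\subseteq\CC^r$ be the space of
linear relations among them. It has dimension $g=r-n-1$. The coordinates of
$\CC^r$ restrict to vectors $q_1,\dots,q_r\in G^*$, which form the
\emph{Gale transform} of $p$ (see \cite{DO,EP}). Some $q_i$ may be zero or
proportional. When $r=n+4$ the others are points of a plane, so the plane
theory supplies a candidate for the type of $p$.

\subsection*{Goals and Motivation}
A classification of all fat point ideals with a given number of points can
be finite only if the equivalence classes are finite in number. Our first
goal is to find every pair $(n,r)$ for which this happens. Our second is to
describe the Hilbert classes by plane configuration types.

Finiteness is closely tied to the multigraded symbolic Rees algebra
$\bigoplus_m I(m)$. This is the Cox ring of the blow up of $\pr^n$ at $p$, and
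it is also the ring of invariants of Nagata's action of $G$. Its finite
generation for general points does not formally imply finite generation for
special ones, since special points lie on additional hypersurfaces and these
require additional generators.

\subsection*{Previous Work}
Harbourne \cite{Ha} showed that the type determines the Hilbert functions for
$r\le8$ points of the plane. Guardo and Harbourne \cite{GH1,GH2} treated the
graded Betti numbers for six points, and Geramita, Harbourne and Migliore
\cite{GHM} listed the types for seven and eight. The Cox rings of these
surfaces are finitely generated by \cite{TVV}.

For \emph{general} points of $\pr^n$, Mukai \cite{Mu1,Mu2} and Castravet and
Tevelev \cite{CT} proved that the Cox ring is finitely generated if and only
if
\begin{equation}\label{dynkin}
r\le n+3,\quad\text{or}\quad n=2,\ r\le8,\quad\text{or}\quad
(n,r)\in\{(3,7),(4,8)\}.
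\end{equation}
In those cases the blow up is log Fano \cite{AM}. Finite generation \cite{CT}
and the Hilbert functions \cite{LPS} are also known for points of a rational
normal curve.

Mukai \cite{Mu2} realized the blow up of $\pr^4$ at eight general points as a
moduli space of bundles on the del Pezzo surface given by the Gale transform.
Casagrande, Codogni and Fanelli \cite{CCF} developed this idea, and Araujo,
Castravet, Kaur and Martinelli \cite{ACKM} extended it to $n+4$
Cremona-general points. Section~\ref{bundles} adapts their method to special
points. Secant varieties, which appear in Section~\ref{fingen}, were used as
boundaries for general points in \cite{AM}. For general points the formula of
Section~\ref{types} has the shape of the Weyl expected dimension of
\cite{BDP}, and we claim no novelty for it in that case.

\subsection*{Results}
We prove that the number of Hilbert classes is finite if and only if the
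number of Betti classes is finite, and that this happens if and only if
\eqref{dynkin} holds (Theorem~\ref{main}). Under \eqref{dynkin} the Cox ring
of \emph{every} configuration is finitely generated. In fact Nagata's ring of
invariants is finitely generated for \emph{every} subspace $G\subseteq\CC^r$
with $\frac12+\frac1g+\frac1{r-g}>1$ (Theorem~\ref{nagata}).

For $r\le n+3$ the Hilbert class is just the matroid
(Proposition~\ref{smallg}). For eight points of $\pr^4$ or seven points of
$\pr^3$ whose Gale transform consists of distinct points, no four on a line
and no seven on a conic, the Hilbert class is the configuration type of the
Gale transform (Theorem~\ref{gale} and Remark~\ref{seven}). The Hilbert
functions are then obtained by subtracting $(-2)$-curves and evaluating a
finite sum.

The hardest case for finite generation is that of eight points of $\pr^4$
whose Gale surface does not have nef anticanonical divisor. There we pass a
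cycle of rational curves through the points, and use its secant variety as a
log canonical anticanonical divisor.

For the remaining Gale transforms we prove that the Hilbert classes are
finite in number but do not list them. We do not list the Betti classes. We
say nothing about the values of Hilbert functions outside \eqref{dynkin}.

\section{Background}\label{bkgd}

Let $X=X_p$ be the blow up of a configuration $p$. Write $H$ for the pullback
of a hyperplane and $E_i$ for the exceptional divisors. Then
$H^0(X,tH-\sum m_iE_i)=I(m)_t$.

Now let $G\subseteq\CC^r$ be any subspace. Let $p_i\in\CC^r/G=\CC^{n+1}$ be
the images of the basis vectors, and let $q_i\in G^*$ be the coordinate
functions. Let $\lambda\in G$ act on $P=\CC[x_1,y_1,\dots,x_r,y_r]$ by fixing
the $x_i$ and sending $y_i$ to $y_i+\lambda_ix_i$. Put $\cR(G)=P^G$. We grade
it by the degree in each pair $(x_i,y_i)$ and by the total degree in the
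$y_i$.

Put $x=\prod x_i$ and $w=(w_0,\dots,w_n)=\sum_i(y_i/x_i)p_i$. Then
$$P[x^{-1}]^G=\CC[x_1^{\pm1},\dots,x_r^{\pm1},w_0,\dots,w_n].$$
If $p_i\ne0$ and $f$ is a form of degree $t$, then $f(w)$ has a pole of order
$t-\operatorname{mult}_{p_i}f$ along $x_i=0$. So when no $p_i$ is zero we have
Nagata's isomorphism (see \cite{Mu1})
\begin{equation}\label{iso}
\bigoplus_{t,m}I(m)_t\ \cong\ \cR(G),\qquad
f\longmapsto f(w)\prod_ix_i^{t-m_i}.
\end{equation}
Thus $\cR(G)$ is the Cox ring of $X_p$ when $p$ is a configuration.

A smooth projective variety $X$ is of \emph{Fano type} if there is a klt pair
$(X,\Delta)$ with $\Delta\ge0$ and $-(K_X+\Delta)$ nef and big. It is
equivalent to ask that $-K_X$ be big and that there be a klt pair with
$0\le\Delta\sim_\QQ-K_X$. This property passes to small modifications and to
birational contractions. It implies that nef line bundles have no higher
cohomology.

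Call $\cR(G)$ \emph{good} if it is finitely generated and has rational
singularities. By \cite[Theorem 1.1]{GOST}, $X_p$ is of Fano type if and only
if its Cox ring is finitely generated and log terminal. The ring $\cR(G)$ is
factorial, so it is Gorenstein if it is good. Hence \emph{$X_p$ is of Fano
type if and only if $\cR(G)$ is good.}

\begin{lem}\label{reduce}
Let $G'\subseteq\CC^{r-1}$ be the image of $G$ under forgetting the last
coordinate.
\begin{itemize}
\item[(a)] If $\cR(G)$ is good, then so is $\cR(G')$.
\item[(b)] Suppose $q_r=0$, or $q_r$ and $q_{r-1}$ are nonzero and
proportional. If $\cR(G')$ is good, then so is $\cR(G)$. In each of the two
cases the multigraded Hilbert function of $\cR(G')$ determines that of
$\cR(G)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The ring $\cR(G')$ is the part of $\cR(G)$ of degree zero in $(x_r,y_r)$.
It is therefore a ring of $\CC^*$-invariants, and Boutot's theorem \cite{Bo}
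applies.

(b) If $q_r=0$, then $\cR(G)=\cR(G')[x_r,y_r]$. Otherwise rescale $x_r$ so
that $q_r=q_{r-1}$. Then $G$ acts on $B=\CC[x_{r-1},y_{r-1},x_r,y_r]$ through
the diagonal action of $SL_2$, which fixes $\delta=x_{r-1}y_r-x_ry_{r-1}$.
The surjection
$$B\to B/\delta B=\bigoplus_c\Sym^c\CC^2\otimes\CC[x_{r-1},y_{r-1}]_c$$
splits $SL_2$-equivariantly; here $SL_2$ acts on the second factors. Hence
$$\cR(G)/\delta\cR(G)=(P/\delta P)^G=\bigoplus_c\Sym^c\CC^2\otimes\cR(G')_c,$$
where $c$ is the degree in the last pair of variables of $\cR(G')$. This
gives the claim about Hilbert functions.

The ring on the right is a ring of $\CC^*$-invariants of a polynomial ring
over $\cR(G')$, so it is good. Since $\delta$ is a homogeneous nonzerodivisor
of positive degree, $\cR(G)$ is finitely generated. It has rational
singularities by Elkik's theorem \cite{El}.
\end{proof}

\begin{prop}\label{smallg}
If $\dim G\le2$, then $\cR(G)$ is good. Two configurations of $r\le n+3$
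points are Hilbert equivalent if and only if they have the same matroid.
\end{prop}

\begin{proof}
By Lemma~\ref{reduce}(b) we may assume that the $q_i$ are nonzero and
pairwise independent. This is then trivial for $\dim G\le1$.

For $\dim G=2$, Lemma~\ref{reduce}(a) lets us add further points of $\pr^1$
to the $q_i$, so we may assume that $r\ge5$ is odd. The $p_i$ are then $n+3$
distinct points of a rational normal curve, with $n$ even. For any such
points, $X_p$ is isomorphic in codimension one to a smooth Fano variety
\cite{Ba,AC}. So $\cR(G)$ is good. Moreover $\dim I(m)_t$ depends only on $t$
and $m$ \cite{LPS}.

The reductions just made depend only on which $q_i$ vanish and which are
proportional. That is determined by the matroid of $p$, which is dual to the
matroid of $q$. Conversely, the numbers $\dim I(m)_1$ determine the matroid.
\end{proof}

\section{Vector Bundles}\label{bundles}

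In this section $q_1,\dots,q_8$ are distinct points of $\pr^2$ with at most
five on any line. Thus $G=H^0(\pr^2,\cO(1))\subset\CC^8$ has no nonzero
vector with fewer than three nonzero entries. So the $p_i$ form a
configuration in $\pr^4$; let $X$ be its blow up.

Let $S$ be the blow up of $\pr^2$ at the $q_i$, with the usual basis
$L,e_1,\dots,e_8$ of $\Pic S$. Put $e=\sum e_i$ and $K=K_S=e-3L$. Then
$K^2=1$ and $\dim|-K|\ge1$.

For an ample class $h$, let $M_h$ be the moduli space of $h$-semistable
torsion free sheaves $F$ of rank two with $c_1(F)=-K$ and $c_2(F)=2$. We use
\cite{HL} as a general reference. Since $\chi(F)=1$, all these sheaves are
stable and there is a universal sheaf $\mathcal F$. Since $K\cdot h<0$, the
space $M_h$ is smooth and projective, and has pure dimension $4$ if it is not
empty.

For a divisor class $\alpha$ on $S$, let $\mu(\alpha)$ be the rational
divisor class on $M_h$ obtained by pushing forward
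$(c_2(\mathcal F)-\frac14c_1(\mathcal F)^2)\cdot\alpha$. By the theorem of
Le~Potier and Li \cite[Theorem 8.2.8]{HL}, $\mu(h)$ is nef on $M_h$.

If a saturated rank one subsheaf of $F$ has first Chern class $A$, then
$\xi=2A+K$ satisfies $\xi^2\ge-7$ and $\xi^2\equiv1\pmod8$. By the Hodge index
theorem the walls for slope stability are therefore the hyperplanes
$\xi^\perp$, where $\xi$ belongs to
$$\cW=\{\xi\in K+2\Pic S:\ \xi^2=-7\}.$$
Call a class \emph{generic} if it lies on no wall. For generic ample $h$ the
points of $M_h$ are the slope stable sheaves, and $M_h$ depends only on the
chamber of $h$. The same argument applies to a generic nef class $\beta$ with
$\beta^2>0$: slope stability for $\beta$ is equivalent to stability for the
adjacent ample chamber.

Suppose $\xi^\perp$ meets the ample cone. Then $h^0(\pm\xi)=h^2(\pm\xi)=0$,
so $h^1(\pm\xi)=(5\pm K\cdot\xi)/2$. In particular $|K\cdot\xi|\le5$, and
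there are only finitely many such walls. Put
$$a(\xi)=\tfrac12(3-K\cdot\xi),\qquad A_\xi=\tfrac12(\xi-K).$$
The nonsplit extensions $0\to\cO(A_\xi)\to F\to\cO(A_{-\xi})\to0$ form a
projective space $\pr_\xi$ of dimension $3-a(\xi)$. The following is the
wall-crossing theorem of \cite{FQ,EG} for surfaces with $-K$ effective, in
the present case.

\begin{lem}\label{wall}
Let $h_-$ and $h_+$ be generic ample classes separated only by $\xi^\perp$,
with $h_-\cdot\xi>0>h_+\cdot\xi$. Put $a=a(\xi)$. Then $M_{h_+}$ is obtained
from $M_{h_-}$ by removing $\pr_{-\xi}=\pr^a$ and inserting
$\pr_\xi=\pr^{3-a}$.

If $0\le a\le3$, the blow ups along these two subspaces are isomorphic. Their
exceptional divisor is $\pr^a\times\pr^{3-a}$, with normal bundle
$\cO(-1,-1)$. If $a=-1$ or $a=4$, a connected component $\pr^4$ appears or
disappears, respectively.
\end{lem}

Computing with the universal extension gives
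\begin{equation}\label{degree}
\mu(\alpha)|_{\pr_\xi}=\cO(-\tfrac12\,\alpha\cdot\xi).
\end{equation}

\begin{lem}\label{model}
The class $h_0=\frac{11}2L-e$ is ample and generic, and $M_{h_0}\cong X$.
Under this isomorphism
\begin{equation}\label{mu}
\mu\Bigl(\bigl(6t-\textstyle\sum m_i\bigr)L-\sum(t-m_i)e_i\Bigr)
=tH-\textstyle\sum m_iE_i.
\end{equation}
In particular $\mu(-2K)=-K_X$. Moreover $h_0\cdot\xi>0$ for every $\xi\in\cW$
with $K\cdot\xi\le-3$.
\end{lem}

\begin{proof}
A curve with positive canonical degree is a fixed component of $|-K|$. So it
comes from a line through at most five of the points, or from a conic through
at most eight. It follows that $h(\tau)=\tau L-e=-K+(\tau-3)L$ is ample for
$\tau>5$.

Suppose $\xi=uL-\sum v_ie_i\in\cW$ is orthogonal to such an $h(\tau)$, with
$u>0$. Then $25u^2<(\sum v_i)^2\le8(u^2+7)$, so $u=1$ and $v_i=\pm1$. Hence
either $\tau=8$ and $\xi=\xi_0=L-e$, or $\tau=6$ and $\xi=\xi_i=\xi_0+2e_i$
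for some $i$.

Riemann--Roch gives $\chi(F(e-2L))=1$. Thus there is a nonzero map
$\cO(2L-e)\to F$ or a nonzero map $F\to\cO(-L)$. Either one destabilizes $F$
when $\tau>8$, so $M_{h(\tau)}$ is empty for such $\tau$.

Since $a(\xi_0)=-1$, for $6<\tau<8$ the moduli space is the space of
extensions of $\cO(L)$ by $\cO(2L-e)$. This is
$\pr_{\xi_0}=\pr(H^1(L-e))=\pr(\CC^8/G)$.

After a small perturbation of the path, the eight walls at $\tau=6$ are
crossed one at a time. Since $a(\xi_i)=0$, each crossing blows up one point.
That point is a bundle containing $\cO(L-e_i)$. Its extension class therefore
lies in the kernel of $H^1(L-e)\to H^1(L-e+e_i)$, and this kernel is spanned
by $p_i$. Hence $M_{h_0}\cong X$. Formula \eqref{mu} follows from
\eqref{degree}, applied to $\xi_0$ and to the $\xi_i$.

Finally let $\xi=K+2D\in\cW$ have $K\cdot\xi\le-3$. Then
$D^2=(-3-K\cdot\xi)/2\ge0$ and $K\cdot D<0$, so $D$ lies in the closed
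positive cone and $L\cdot D\ge1$. Thus
$h_0\cdot\xi=-K\cdot\xi+\frac52(2L\cdot D-3)>0$.
\end{proof}

For generic $h$, every sheaf in $M_h$ is locally free. Indeed, $M_h$ is
reached from an empty moduli space by inserting extensions of line bundles.

By \eqref{mu}, $\mu$ identifies the classes $\alpha\in\Pic S$ of even
canonical degree with $\Pic X$. For such a class write
$\mu(\alpha)=tH-\sum m_iE_i$, and put $k(\xi)=-\alpha\cdot\xi/2$. Define
\begin{equation}\label{nu}
\nu(\alpha)=\binom{t+4}4-\sum_i\binom{m_i+3}4
+\sum_\xi(-1)^{a(\xi)+1}\binom{k(\xi)+3-a(\xi)}4 .
\end{equation}
The last sum is over the finitely many $\xi\in\cW$ with $1\le a(\xi)\le4$ and
$h_0\cdot\xi>0>\alpha\cdot\xi$. Binomial coefficients are read as polynomials
in their upper entries.

\begin{lem}\label{path}
Let $\alpha\in\Pic S$ have even canonical degree. Join a general class in the
chamber of $h_0$ to $\alpha$ by a segment. Let $h\ne\alpha$ be a generic ample
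class on it.
\begin{itemize}
\item[(a)] Either $M_h$ is empty, or $X\dashrightarrow M_h$ is a birational
contraction. In both cases $h^0(X,\mu(\alpha))=h^0(M_h,\mu(\alpha))$.
\item[(b)] If $\alpha\cdot\xi\ge0$ for all $\xi\in\cW$ with $K\cdot\xi\le-3$,
then $M_h$ is a small modification of $X$.
\item[(c)] If $\alpha$ is nef and $h$ is close to $\alpha$, then
$\mu(\alpha)$ is nef on $M_h$ and $\chi(M_h,\mu(\alpha))=\nu(\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
The segment crosses walls one at a time. Orient each by
$h_0\cdot\xi>0>\alpha\cdot\xi$, and write $a=a(\xi)$ and $k=k(\xi)>0$. The
last part of Lemma~\ref{model}, applied to $-\xi$, gives $a\ge1$. Under the
hypothesis of (b) also $a\le2$, so each crossing is an isomorphism in
codimension one. This proves (b).

Suppose $a\le3$, and let $E$ be the exceptional divisor of the common blow
up. By \eqref{degree}, the pullbacks of $\mu(\alpha)$ from before and after
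the wall are related by $\mu_-=\mu_++kE$. Since $E$ is exceptional over
$M_{h_+}$, the value of $h^0$ does not change. Also
\begin{align*}
\chi(\mu_+)-\chi(\mu_-)
&=-\sum_{j=0}^{k-1}\chi(\pr^a,\cO(j-k))\,\chi(\pr^{3-a},\cO(j))\\
&=(-1)^{a+1}\binom{k+3-a}4 .
\end{align*}
If $a=4$, then $M_{h_-}=\pr^4$ with $\mu(\alpha)=\cO(-k)$, and $M_{h_+}$ is
empty. The same two conclusions hold. This proves (a).

The first two terms of \eqref{nu} give $\chi(X,\mu(\alpha))$, so we also get
the formula in (c). The class $\mu(\alpha)$ is nef on $M_h$ because $\alpha$
is a limit of ample classes in the chamber of $h$.
\end{proof}

\section{Finite Generation}\label{fingen}

By a \emph{cycle} we mean a nodal curve $Z$ made of smooth rational curves
whose dual graph is a circuit. Its dualizing sheaf is trivial. We begin by
constructing an anticanonical divisor from a cycle. The equation used is the
classical one for the secant variety of an elliptic quintic \cite{Hu}.

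\begin{lem}\label{quintic}
Let $\cL$ be a line bundle of degree $5$ on a cycle $Z$, of nonnegative
degree on each component. Let $\varphi:Z\to\pr^4$ be the map it defines. Then
there is a quintic $V$ with the following properties.
\begin{itemize}
\item[(a)] The pair $(\pr^4,V)$ is log canonical.
\item[(b)] $V$ has multiplicity at least $3$ along $\varphi(Z)$, and at least
$4$ at the image of each component of degree zero.
\item[(c)] If $Z$ has just two components, of degrees $3$ and $2$, then $V$
contains the hyperplane spanned by the image of the first.
\end{itemize}
\end{lem}

\begin{proof}
Contract the components of degree zero; each goes to a node. The new curve
may be irreducible. On the normalization of a component of degree $d$, choose
coordinates $(u:v)$ that vanish at the two points lying over nodes.

A basis of $H^0(\cL)$ is obtained as follows. Take the \emph{interior}
monomials $u^{d-j}v^j$ with $0<j<d$, extended by zero. For each node take the
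section obtained by gluing suitable multiples of the two extreme monomials
that do not vanish there. Number these five sections $z_i$, $i\in\ZZ/5$, in
their cyclic order. Give $u^{d-j}v^j$ the weight $-j(d-j)$, so that the
sections attached to nodes have weight zero.

The product $z_{i-1}z_{i+1}$ is a sum of at most two contributions. The first
occurs when $z_{i-1},z_i,z_{i+1}$ are consecutive monomials of one component,
and it is a multiple of $z_i^2$. The second occurs when
$z_{i+1},z_{i+2},z_{i+3},z_{i+4}=z_{i-1}$ are consecutive monomials of one
component, and it is a multiple of $z_{i+2}z_{i+3}$. So $\varphi(Z)$ lies on
five quadrics
$$Q_i=z_{i-1}z_{i+1}-a_iz_i^2-b_iz_{i+2}z_{i+3}.$$
The weights are strictly convex along each component. Hence
$z_{i-1}z_{i+1}$ is the unique term of largest weight in $Q_i$.

Let $V$ be defined by $J=\det(\partial Q_i/\partial z_j)$. The one-parameter
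subgroup given by the weights degenerates $J$ to the Jacobian determinant of
the monomials $z_{i-1}z_{i+1}$, which is $2z_0z_1z_2z_3z_4$. The coordinate
hyperplanes form a log canonical divisor, and log canonicity is an open
condition in proper families. This proves (a).

Let the Jacobian matrix have rank $\rho$ at a point $z\in\varphi(Z)$. Then
$\rho\le3$. At the image of a node the two branches have independent
tangents, so $\rho\le2$ there. Choose coordinates with $z=(1:0:0:0:0)$, and
choose a basis of the quadrics whose last $5-\rho$ members are singular at
$z$. The last $5-\rho$ rows of the Jacobian matrix vanish at $z$. The first
column vanishes at $z$, and is identically zero in those rows. Expanding
along the first column gives $\operatorname{mult}_zJ\ge6-\rho$. This proves
(b).

In (c), let $z_0$ be the interior monomial of the component of degree $2$.
The hyperplane is $z_0=0$. Here $Q_1=z_0z_2$ and $Q_4=z_3z_0$, and these have
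proportional gradients along it.
\end{proof}

\begin{lem}\label{residue}
Let $o_1,\dots,o_8$ be distinct smooth points of a cycle $Z$. Let $\cM$ be a
line bundle of degree $3$ such that evaluation at the $o_i$ maps $H^0(\cM)$
isomorphically onto a three-dimensional subspace $G\subset\CC^8$. Suppose
$\cL=\cM^{-1}(\sum o_i)$ has nonnegative degree on each component. Then, in
suitable coordinates, the map defined by $\cL$ sends $o_i$ to $p_i$.
\end{lem}

\begin{proof}
We have $\cM\otimes\cL=\omega_Z(\sum o_i)$. By the residue theorem, evaluation
maps $H^0(\cL)$ into $G^\perp=(\CC^8/G)^*$. Its kernel is
$H^0(\cM^{-1})=H^1(\cM)^*$, which is zero by Riemann--Roch. Both spaces have
dimension $5$, so evaluation is an isomorphism between them.
\end{proof}

\begin{prop}\label{eight}
Let $q_1,\dots,q_8$ be distinct points of $\pr^2$ with at most five on a
line. Then the blow up $X$ of $\pr^4$ at the Gale dual points is of Fano
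type.
\end{prop}

\begin{proof}
For general points $-K_X$ is big \cite{Mu2,CCF}. By semicontinuity of $h^0$
it is big for all configurations of eight points.

Suppose a quintic $V$ as in Lemma~\ref{quintic} comes from a cycle whose
image contains all the $p_i$. Then its crepant pullback
$$\Delta=\widetilde V+\sum_i(\operatorname{mult}_{p_i}V-3)E_i$$
is an effective anticanonical divisor, and $(X,\Delta)$ is log canonical. We
use this in the second and third of the following cases.

\smallskip
\emph{Case 1: $-K$ is nef on $S$.}
Apply Lemma~\ref{path}(b),(c) to $\alpha=-2K$. We get a smooth small
modification of $X$ whose anticanonical class is nef and big. So $X$ is of
Fano type.

\smallskip
\emph{Case 2: seven of the $q_i$ lie on a conic $Q$.}
The conic is reduced. Number the points so that $q_1,\dots,q_7\in Q$ and
$q_8$ is not a singular point of $Q$. If $Q$ is reducible, each of its lines
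contains at least two of $q_1,\dots,q_7$ that are not on the other line.

We first define a chain $Q'$. If some $q_j$ is the singular point of $Q$, let
$Q'$ be obtained by inserting a rational curve between the two lines, and let
$o_j$ be a smooth point of $Q'$ on the new curve. Otherwise let $Q'=Q$. For
the other indices $i\le7$ put $o_i=q_i$. We now complete $Q'$ to a cycle.

If $q_8\notin Q$, let $A$ be a general line through $q_8$. Put $Z=Q'\cup A$
and $o_8=q_8$, and let $\cM$ be the pullback of $\cO(1)$.

If $q_8\in Q$, choose a general point $s\in Q$, on the line not containing
$q_8$ when $Q$ is reducible. Form $Z=Q'\cup A\cup B$ by attaching a rational
curve $A$ at $q_8$, attaching a rational curve $B$ at $s$, and joining $A$ to
$B$. Let $o_8\in A$ be a smooth point of $Z$. Let $\cM$ restrict to
$\cO_{Q'}(1)(s)$ on $Q'$, and have degree $1$ on $A$ and degree $-1$ on $B$.
Its sections vanish on $B$, so they correspond to the sections of
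$\cO_{Q'}(1)$. The value of a section at $o_8$ is a fixed nonzero multiple of
its value at $q_8$.

In both situations evaluation identifies $H^0(\cM)$ with $G$. The bundle
$\cL=\cM^{-1}(\sum o_i)$ has nonnegative degree on every component and degree
zero on $A$. By Lemmas~\ref{residue} and~\ref{quintic} we obtain a log
canonical $\Delta\in|-K_X|$ with $\Delta\ge E_8$.

Let $\pi:X\to Y$ contract $E_8$. Since $q_8\ne0$, the points $p_1,\dots,p_7$
span $\pr^4$. So $Y$ is of Fano type by Proposition~\ref{smallg}. Choose a
klt pair $(Y,\Delta_Y)$ with $0\le\Delta_Y\sim_\QQ-K_Y$. Its crepant pullback
$\Delta_1=\pi^*\Delta_Y-3E_8$ has positive log discrepancies. Therefore
$\frac34\Delta+\frac14\Delta_1$ is effective, klt, and $\QQ$-linearly
equivalent to $-K_X$. Since $-K_X$ is big, $X$ is of Fano type.

\smallskip
\emph{Case 3: neither of the above.}
Some fixed component of $|-K|$ has positive canonical degree, so some line
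contains at least four of the points. No seven lie on a conic. Hence the line
contains exactly four, say $q_5,\dots,q_8$, and no three of $q_1,\dots,q_4$
are collinear.

Let $Z$ be the union of this line and a general conic through
$q_1,\dots,q_4$. Put $o_i=q_i$ and $\cM=\cO_Z(1)$. Then $\cL$ has degree $3$
on the line and $2$ on the conic. By Lemma~\ref{quintic}(c) we obtain a log
canonical $\Delta\in|-K_X|$ that contains the proper transform $\Lambda$ of
the hyperplane spanned by $p_5,\dots,p_8$. This hyperplane contains no other
$p_i$, because any three of $q_1,\dots,q_4$ span $\pr^2$. So by \eqref{mu},
$\Lambda\sim\mu(f)$, where $f=2L-e_1-\dots-e_4$.

Put $N=L-e_5-\dots-e_8$ and $\alpha=-K+f=N+2f$. The class $f$ is nef and
$\alpha\cdot N=1$, so $\alpha$ is nef. If $\xi=K+2D\in\cW$ has
$K\cdot\xi\le-3$, then $D$ lies in the closed positive cone, and
$$\alpha\cdot\xi=-K\cdot\xi-2+2f\cdot D\ge1 .$$
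By Lemma~\ref{path}(b),(c), applied to $2\alpha$, there is a smooth small
modification $X'$ of $X$ on which $\Delta+2\Lambda\sim\mu(2\alpha)$ is nef.
It is also big.

The pair $(X',\Delta)$ is still log canonical, because $K_X+\Delta\sim0$. For
small $\varepsilon>0$ the divisor
$\Delta'=\Delta-\varepsilon(\Delta+2\Lambda)$ is effective and at most
$(1-\varepsilon)\Delta$, so $(X',\Delta')$ is klt. Finally
$-(K_{X'}+\Delta')\sim_\QQ\varepsilon(\Delta+2\Lambda)$ is nef and big. So
$X'$ and $X$ are of Fano type.
\end{proof}

\begin{thm}\label{nagata}
Let $G\subseteq\CC^r$ be any subspace, of dimension $g$ with $0<g<r$. If
$$\frac12+\frac1g+\frac1{r-g}>1,$$
then $\cR(G)$ is finitely generated. In particular, if \eqref{dynkin} holds,
then every configuration of $r$ points of $\pr^n$ has a finitely generated
Cox ring. If in addition $n\ge3$, its blow up is of Fano type.
\end{thm}

\begin{proof}
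Let $G_0=G\cap\CC^{r-1}$. If $p_r=0$, then $\cR(G)=\cR(G_0)[x_r]$. Suppose no
$p_i$ is zero and $p_r$ is proportional to $p_{r-1}$. By \eqref{iso},
$\cR(G)$ is then generated by $x_{r-1}$, $x_r$ and the sum of the pieces with
$m_{r-1}=m_r$. That sum is a copy of $\cR(G_0)$. Both reductions lower $g$
and preserve $r-g$. So we may assume that the $p_i$ are distinct points of
$\pr^n$, where $n=r-g-1$.

If $n\le1$, finite generation is immediate from \eqref{iso}. If $n=2$, then
$r\le8$, so $K_X^2>0$ and $-K_X$ is big by Riemann--Roch. The Cox ring of a
smooth rational surface with big anticanonical class is finitely generated
\cite{TVV}. If $g\le2$, Proposition~\ref{smallg} applies.

There remains the case $g=3$ and $r\le8$. Since the $p_i$ are distinct, at
least three of the $q_i$ lie outside any given plane of $G^*$. So at most
five lie inside it. Discard the zero $q_i$, keep one from each set of
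proportional ones, and add general points until there are eight. The new
points satisfy the hypothesis of Proposition~\ref{eight}. Hence $\cR(G)$ is
good, by the two parts of Lemma~\ref{reduce}.
\end{proof}

\section{Configuration Types}\label{types}

We return to the notation of Section~\ref{bundles} and assume that $-K$ is
nef. Equivalently, no four of the $q_i$ lie on a line and no seven on a
conic. The cone of curves of $S$ is then generated by its $(-1)$-curves and
$(-2)$-curves. All $240$ classes $C$ with $C^2=K\cdot C=-1$ are effective.
The configuration type of $q$ is determined by the set of classes of
$(-2)$-curves; these sets are listed in \cite{GHM}.

The next lemma is a version of the Hecke curves of Narasimhan and Ramanan
\cite{NR}.

\begin{lem}\label{hecke}
Let $C\subset S$ be a $(-1)$-curve or a $(-2)$-curve. Let $\beta$ be a generic
nef class with $\beta^2>0$ and $\beta\cdot C=0$. Let $M$ be the moduli space
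for the ample chamber adjacent to $\beta$.
\begin{itemize}
\item[(a)] The locus in $M$ where $F|_C$ has a given splitting type is empty
or has codimension $h^1(\mathcal End\,F|_C)$.
\item[(b)] If $F|_C\cong\cO(1)\oplus\cO(C^2+1)$, then $F$ lies on a rational
curve $\gamma\subset M$ along which this splitting type is constant, and
$\mu(\alpha)\cdot\gamma$ is a positive multiple of $\alpha\cdot C$ for every
$\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $(K+C)\cdot\beta<0$. So $H^2(\mathcal End\,F(-C))$, which is dual
to $\Hom(F,F(K+C))$, vanishes by stability. Hence the deformation space of
$F$ maps smoothly to that of $F|_C$.

(b) Let $F'$ be the kernel of $F\to\cO_C(C^2+1)$. Then
$F'|_C\cong\cO(1)^{\oplus2}$, and $F(-C)$ is the kernel of a surjection
$F'\to\cO_C(1)$. These surjections form a $\pr^1$. Define a family
$\mathcal F$ on $S\times\pr^1$ by
$$0\to\mathcal F(-C)\to F'\boxtimes\cO_{\pr^1}\to
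\cO_C(1)\boxtimes\cO_{\pr^1}(1)\to0 .$$
Each member restricts on $C$ to an extension of $\cO(C^2+1)$ by $\cO(1)$, and
this extension splits. Each member agrees with $F$ away from $C$. It is
therefore slope stable for $\beta$, since $\beta\cdot C=0$.

The mixed component of $c_2(\mathcal F)-\frac14c_1(\mathcal F)^2$ is $C$ times
the class of a point of $\pr^1$. So $\mu(\alpha)$ has degree $\alpha\cdot C$
on this $\pr^1$, and we let $\gamma$ be its image.
\end{proof}

Given $\alpha\in\Pic S$, replace it by $\alpha-N$ as long as there is a
$(-2)$-curve $N$ with $\alpha\cdot N<0$. Each step preserves $K\cdot\alpha$,
does not decrease $\alpha^2$, and decreases $h_0\cdot\alpha$. Since $K^\perp$
is negative definite, the process stops. Write $\alpha^+$ for a class at
which it stops.

\begin{thm}\label{gale}
Let $p$ be a configuration of eight points of $\pr^4$ whose Gale transform
consists of distinct points with $-K$ nef. Given $t$ and $m$, put
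$$\alpha=\bigl(6t-\textstyle\sum m_i\bigr)L-\sum(t-m_i)e_i .$$
\begin{itemize}
\item[(a)] If $\alpha^+\cdot C<0$ for some class $C$ with $C^2=K\cdot C=-1$,
then $I(m)_t=0$.
\item[(b)] Otherwise $\dim I(m)_t=\nu(\alpha^+)$, with $\nu$ as in
\eqref{nu}.
\item[(c)] Two such configurations are Hilbert equivalent if and only if
their Gale transforms have the same configuration type.
\end{itemize}
\end{thm}

\begin{proof}
We first show that subtracting a $(-2)$-curve $N$ with $\alpha\cdot N<0$ does
not change $h^0(X,\mu(\alpha))$. The class $\beta=-K$ is generic, because
$K\cdot\xi$ is odd for all $\xi\in\cW$. The corresponding space $M$ is a small
modification of $X$ by Lemma~\ref{path}(b).

By Lemma~\ref{hecke}(a), the general $F\in M$ is trivial on $N$. The locus
where it is not trivial is the zero divisor $\Theta$ of the determinant of
the cohomology of $F|_N(-1)$. Its class is $\mu(N)$, by
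Grothendieck--Riemann--Roch. At the general point of each component of
$\Theta$ we have $F|_N\cong\cO(1)\oplus\cO(-1)$. There $\Theta$ is reduced,
being the pullback of the origin under a smooth map to the one-dimensional
deformation space of $F|_N$.

By Lemma~\ref{hecke}(b), each component of $\Theta$ is covered by curves on
which $\mu(\alpha)$ is negative. So $\Theta$ is contained in every member of
$|\mu(\alpha)|$, and $h^0(\mu(\alpha))=h^0(\mu(\alpha-N))$. We may therefore
assume that $\alpha=\alpha^+$.

(a) Here $\alpha$ is not nef. The segment of Lemma~\ref{path} leaves the nef
cone at a class $\beta$ on a facet $C^\perp$, where $C$ is a curve with
$\alpha\cdot C<0$. Since $\alpha=\alpha^+$, it is a $(-1)$-curve. The starting
point of the segment is general, so $\beta$ is generic and $\beta^2>0$.

Take $h$ on the segment just before $\beta$. By Lemma~\ref{hecke}, a dense
subset of $M_h$ is covered by curves on which $\mu(\alpha)$ is negative. Thus
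$h^0(M_h,\mu(\alpha))=0$. Now apply Lemma~\ref{path}(a).

(b) Here $\alpha$ is nef. Take $h$ close to $\alpha$ in Lemma~\ref{path}. The
space $M_h$ is empty or a birational contraction of $X$, and in the latter
case it is of Fano type by Proposition~\ref{eight}. The nef class
$\mu(\alpha)$ has no higher cohomology on it. Hence
$h^0(X,\mu(\alpha))=\chi(M_h,\mu(\alpha))=\nu(\alpha)$.

(c) By (a) and (b), the type determines every $\dim I(m)_t$. Conversely let
$K\cdot\alpha=0$. The only nef class in $K^\perp$ is $0$. So $\mu(\alpha)$ is
effective if and only if $\alpha^+=0$. This happens if and only if $\alpha$
is a sum of $(-2)$-curves: if it is such a sum, then so is $\alpha^+$, whence
$(\alpha^+)^2\ge0$. The Hilbert functions therefore determine the semigroup
generated by the $(-2)$-curves. The curves themselves are its indecomposable
elements.
\end{proof}

\begin{rem}\label{seven}
Part (c) also holds for seven points of $\pr^3$ whose Gale transform consists
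of distinct points with nef anticanonical class. Add a general point $q_8$.
The anticanonical class stays nef. No new $(-2)$-curve arises, since $q_8$
lies on none of the finitely many $(-1)$-curves and is not a singular point
of a cubic through the seven points.

By \eqref{iso} and the proof of Lemma~\ref{reduce}(a), the space $I(m)_t$ for
the seven points equals the space $I(m_1,\dots,m_7,t)_t$ for the eight. So
(a) and (b) compute its dimension. The classes $\alpha$ that occur in this
way are those of even canonical degree with $\alpha\cdot e_8=0$, and these
detect all the $(-2)$-curves.
\end{rem}

We next show that no finite classification exists outside \eqref{dynkin}.

\begin{prop}\label{infinite}
If \eqref{dynkin} fails, there are infinitely many Hilbert classes of
configurations of $r$ points of $\pr^n$.
\end{prop}

\begin{proof}
We use the Cremona action of \cite{DO}. Give the lattice $\Pi$ with
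orthogonal basis $H,E_1,\dots,E_r$ the form $H^2=n-1$, $E_i^2=-1$. Let $W$ be
generated by the permutations of the $E_i$ and the reflection $s_0$ in
$H-E_1-\dots-E_{n+1}$. A \emph{root} is an element of the orbit of $E_1-E_2$,
and its \emph{degree} is its coefficient of $H$. The roots of degree $0$ are
the $E_i-E_j$. Those of degree $\pm1$ are the classes
$\pm(H-\sum_{i\in J}E_i)$ with $|J|=n+1$. The diagram of $W$ is
$T_{2,n+1,r-n-1}$, which is not a Dynkin diagram when \eqref{dynkin} fails.
So there are infinitely many roots.

Fix an elliptic curve $\Gamma$. Let $T\cong\Gamma^{r+1}$ be the space of
homomorphisms $\rho:\Pi\to\Pic\Gamma$ with $\deg\rho(H)=n+1$ and
$\deg\rho(E_i)=1$. Embed $\Gamma$ by $\rho(H)$. On a dense open set
$U\subset T$ the points $\rho(E_i)$ are distinct, and they form a
configuration with blow up $X_\rho$.

If $\rho$ kills no root of degree $0$ or $\pm1$, the standard Cremona
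transformation is a small modification
$X_\rho\dashrightarrow X_{\rho\circ s_0}$ that induces $s_0$. In particular,
if $\rho$ kills no root at all, then no root is effective on $X_\rho$, since
$E_1-E_2$ is not.

For a root $\theta$ of nonzero degree, the condition $\rho(\theta)=0$ defines
an irreducible divisor $T_\theta\subset T$. A very general $\rho\in T_\theta$
kills no roots except $\pm\theta$. Take a sequence of generators of $W$
carrying $\theta$ to $E_1-E_2$, and stop as soon as the image has degree $0$
or $\pm1$. The degree is then $\pm1$, since the generators take roots of
degree $0$ to roots of degree $0$ or $\pm1$. All steps up to this point are
realized by small modifications. At the end, the corresponding $n+1$ points
lie on a hyperplane. Hence $\theta$ or $-\theta$ is effective on $X_\rho$.

Suppose there were finitely many Hilbert classes. For each class that meets
$U$, other than that of the very general $\rho$, choose a divisor class whose
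$h^0$ exceeds its generic value there. By semicontinuity all these Hilbert
classes meet $U$ inside one proper closed subset. That subset would contain
$T_\theta\cap U$ for infinitely many distinct divisors $T_\theta$, which is
impossible.
\end{proof}

\section{Resolutions}\label{resols}

The graded Betti numbers of $I(m)$ are the dimensions of the graded pieces of
its Koszul homology with respect to $z_0,\dots,z_n$. Under \eqref{iso},
multiplication by $z_j$ becomes multiplication by $xw_j$. So the Betti
numbers of all the ideals $I(m)$ are the dimensions of the multigraded pieces
of the finitely many modules
\begin{equation}\label{koszul}
H_i(xw_0,\dots,xw_n;\ \cR(G)),\qquad 0\le i\le n+1.
\end{equation}
This allows us to treat all multiplicities at once.

\begin{thm}\label{main}
Let $n\ge2$ and $r\ge n+1$. For configurations of $r$ points of $\pr^n$ the
following are equivalent:
\begin{itemize}
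\item[(a)] there are finitely many Hilbert classes;
\item[(b)] there are finitely many Betti classes;
\item[(c)] every configuration has a finitely generated Cox ring;
\item[(d)] $r\le n+3$, or $n=2$ and $r\le8$, or $(n,r)$ is $(3,7)$ or $(4,8)$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (a). Proposition~\ref{infinite} shows that (a) implies
(d). Theorem~\ref{nagata} shows that (d) implies (c); the case $r=n+1$ is
trivial.

Assume (c). By Noetherian induction it is enough to show that every
irreducible locally closed set $B$ of configurations has a nonempty open
subset lying in one Betti class. We may assume that $B=\operatorname{Spec}A$
and that the points are represented by vectors over $A$.

The algebraic closure of the fraction field of $A$ is isomorphic to $\CC$ as
a field. So by (c), Nagata's ring at the generic point of $B$ is finitely
generated. Choose homogeneous generators in $P_A=A[x_1,y_1,\dots,x_r,y_r]$,
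including the $x_i$ and the $xw_j$. Let $T\subseteq P_A$ be the $A$-algebra
they generate.

We use generic freeness in the form of \cite[Lemma 8.1]{HR}. It applies to
the quotient of a finitely generated $P_A$-module by a finitely generated
$T$-submodule. After shrinking $B$, the $A$-modules
$$T,\qquad P_A/T,\qquad P_A/(T+xP_A)$$
are free. Hence for every $b\in B$ the fiber $T_b$ is a subring of
$\cR(G_b)\subseteq P$. The two rings agree after inverting $x$, since $T_b$
contains the $x_i$ and the $xw_j$.

Multiplication by $x$ is injective on $P_A/T$. Indeed this module is torsion
free over $A$, and at the generic point $T$ is the full ring of invariants.
The cokernel $P_A/(T+xP_A)$ is free, so multiplication by $x$ remains
injective on each $P/T_b$. It follows that $T_b=\cR(G_b)$ for every $b\in B$.

The cokernels of the differentials in the Koszul complex of
$xw_0,\dots,xw_n$ on $T$ are finitely many finitely generated $T$-modules.
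Shrink $B$ once more so that they are free over $A$. Then every graded piece
of every differential has constant rank on $B$. So the graded pieces of
\eqref{koszul} have constant dimensions, and $B$ lies in one Betti class.
\end{proof}

\section{Examples}\label{exmpls}

There are three kinds of $(-2)$-curves on a blow up of eight distinct points
of the plane. Table~\ref{dictionary} shows, up to renumbering, what each says
about the points of $\pr^4$. We write $(t;m_1,\dots,m_8)$ for
$tH-\sum m_iE_i$, with exponents for repeated entries. By
Theorem~\ref{gale}, when $-K$ is nef these three kinds of hypersurface account
for every jump in a Hilbert function.

\begin{table}[ht]
\begin{tabular}{lll}
\hline
$(-2)$-curve $N$ & $\mu(N)$ & Hypersurface in $\pr^4$\\
\hline
$L-e_1-e_2-e_3$ & $(1;0^3,1^5)$ & hyperplane through five points\\
$2L-e_1-\dots-e_6$ & $(2;1^6,2^2)$ & quadric singular along a line\\
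$3L-2e_1-e_2-\dots-e_8$ & $(3;1,2^7)$ & cubic singular at seven points\\
\hline
\end{tabular}
\vskip.1in
\caption{The three kinds of special position}\label{dictionary}
\end{table}

Take all multiplicities equal to $m$. Then $\alpha=(6t-8m)L-(t-m)e$, and
$\alpha\cdot N=(3t-5m)(L\cdot N)$ for every $N$ in the table. So in degrees
$t\ge5m/3$ all the configurations of Theorem~\ref{gale} have the Hilbert
function of general points.

In lower degrees the type matters. Let $m=8$ and $t=13$, so that
$\alpha=14L-5e$. For general points $I(m)_{13}=0$, because $\alpha$ meets
$6L-3e_1-2e_2-\dots-2e_8$ negatively. Now suppose that the only $(-2)$-curve
is the third one in the table. The points $p_i$ are then still in linearly
general position. We subtract $N$ twice and reach the nef class
$$\alpha^+=8L-e_1-3e_2-\dots-3e_8,\qquad\mu(\alpha^+)=(7;6,4^7).$$
The first two terms of \eqref{nu} give $330-126-7\cdot35=-41$. The only
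nonzero terms of the last sum have $a(\xi)=1$. Seven of them, corresponding
to the lines through $p_1$ and one other point, have $k=3$ and contribute $5$
each. Seven more, corresponding to the rational normal quartics through $p_1$
and six other points, have $k=2$ and contribute $1$ each. So
$\dim I(m)_{13}=-41+35+7=1$.

Finally, the points must span for Theorem~\ref{main} to hold. Eight points of
a hyperplane of $\pr^4$ fall into infinitely many Hilbert classes, by
Proposition~\ref{infinite} for $(n,r)=(3,8)$. Eight points that span $\pr^4$
fall into finitely many, both for Hilbert functions and for graded Betti
numbers.

\end{document}
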